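\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\def\RR{\mathbf{R}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\dd{\mathrm{d}}
\def\lgO{\mathrm{O}}
\def\GEmb{\mathfrak{GEmb}}
\def\Emb{\mathfrak{Emb}}
\def\GCat{\mathfrak{GCat}}
\def\gBord{\mathfrak{Bord}}
\def\EBord{\mathfrak{EBord}}
\def\GCart{\mathsf{GCart}}
\def\Cart{\mathsf{Cart}}
\def\Cat{\mathsf{Cat}}
\def\Bord{\mathsf{Bord}}
\def\PBord{\mathsf{PBord}}
\def\SP{\mathsf{SP}}
\def\sG{\mathsf{G}}
\def\sH{\mathsf{H}}
\def\sS{\mathsf{S}}
\def\sP{\mathsf{P}}
\def\sT{\mathsf{T}}
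\def\sX{\mathsf{X}}
\def\nerve{\mathcal{N}}
\def\fr{\mathrm{fr}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\red}{Re}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\emb}{Emb}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Geometric bordism categories are sheaves of topological bordism categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grady and Pavlov characterized the symmetric monoidal $(\infty,d)$-category of bordisms with geometric structures and isotopies by three axioms.
We compute the solution of these axioms.
For every class of manifolds allowed in their framework, including smooth, holomorphic, and super manifolds, and for every field stack,
it is the sheafification of a presheaf of topological bordism categories with explicit tangential structures.
In particular, we prove their conjecture that without geometric families it agrees with the bordism categories of Calaque--Scheimbauer and Schommer-Pries.
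It follows that the geometric cobordism hypothesis, for all geometries at once, is equivalent to the framed topological cobordism hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A functorial field theory is a symmetric monoidal functor out of a category of bordisms,
so a classification of field theories depends on which category of bordisms is meant.
In the topological setting, the fully extended bordism category sketched by Lurie \cite[Section~2.2]{Lurie}
was constructed in detail by Calaque--Scheimbauer \cite{CS} and Schommer-Pries \cite{SP}.
Its bordisms are submanifolds of $\RR^\infty\times\RR^d$, they are cut along coordinate hyperplanes, and their sides are cylinders.

To accommodate nontopological fields, Grady--Pavlov \cite{GP} constructed a different category $\gBord_d^\F$.
Its bordisms are germs of manifolds, which may be smooth, holomorphic, or super.
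They vary in families over the objects of a site $\GCart$ and carry sections of an arbitrary presheaf~$\F$.
Cuts are hypersurfaces that may touch or overlap, and the sides of a bordism are pinched instead of cylindrical.
The construction is governed by the following axioms.

\begin{definition}
\label{axioms}
(Grady--Pavlov \cite[Section~1]{GP}.)
Fix $d\ge0$ and a fibered geometric site with isotopies $\GEmb_d$ over $\GCart$.
A \emph{field stack} is an enriched presheaf of smooth simplicial sets on $\GEmb_d$; no descent condition is imposed.
A \emph{bordism category with isotopies} is a functor $\F\mapsto\gBord_d^\F$ from field stacks
to the model category $\GCat$ of geometric symmetric monoidal $(\infty,d)$-categories with isotopies that has three properties.
\begin{enumerate}[label=($\mathfrak A$\arabic*)]
\item It is enriched over smooth simplicial sets.
\item It preserves homotopy colimits of presheaves.
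\item On the presheaf represented by $q\in\GEmb_d$ it is naturally weakly equivalent to the embedded bordism category $\EBord_d^q$.
\end{enumerate}
\end{definition}

The main theorem of \cite{GP}, in its version with isotopies, says that such a functor exists and is unique up to a contractible choice.
It leaves open how this functor is related to the topological bordism category.
Even for the site $\Emb_d$ of smooth $d$-manifolds, which has no geometric families,
the expected answer is only conjectured \cite[end of Section~5.3]{GP}.
In this paper we determine the functor for every site.

Identify $\lgO(d)$-spaces with vector bundles of rank~$d$,
and write $\Bord_d^\theta$ for the Calaque--Scheimbauer category of bordisms with tangential structure~$\theta$.
Definition~\ref{def.theta} attaches to a field stack~$\F$ a presheaf $\theta_\F$ of $\lgO(d)$-spaces on $\GCart$.
For the site of smooth families of smooth manifolds it is
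$$\theta_\F(U)=\F(\RR^d\times U\to U).$$

\begin{theorem}[Theorem~\ref{main}]
\label{intro.main}
For every $d\ge0$, every fibered geometric site with isotopies, and every functor satisfying Definition~\ref{axioms},
there are weak equivalences in $\GCat$, natural in the field stack~$\F$:
$$\gBord_d^\F\simeq\bigl(U\mapsto\Bord_d^{\theta_\F(U)}\bigr)\simeq\bigl(U\mapsto\theta_\F(U)\otimes_{\lgO(d)}\Bord_d^\fr\bigr).$$
The last tensor product is formed in symmetric monoidal $(\infty,d)$-categories.
\end{theorem}

Thus the fields, and any holomorphic or super structure on the bordisms, affect $\gBord_d^\F$ only through~$\theta_\F$.
Specializing to $\Emb_d$ and comparing the two topological models proves the conjecture.

\begin{theorem}[Theorem~\ref{comparison}]
\label{intro.comparison}
For every field stack $\F$ on $\Emb_d$, the symmetric monoidal $(\infty,d)$-category $\gBord_d^\F$ is weakly equivalent
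to the bordism categories of Calaque--Scheimbauer \cite[Definition~9.10]{CS} and Schommer-Pries \cite[Definition~5.8]{SP}
with the tangential structure $\F(\RR^d)$.
\end{theorem}

\subsection{An overview of the proof}

By the axioms, it is enough to understand bordisms embedded in a fixed family of manifolds.
For these we construct a natural chain of weak equivalences
$$\EBord_d\longrightarrow\sG\longleftarrow\sH^{0,1}\longrightarrow\sH\longleftarrow\sS\longleftarrow\sP.$$
Here $\sG$ consists of germs of the cut grids of \cite{GP}, and $\sP$ consists of Calaque--Scheimbauer bordisms together with an embedding into the family.
The main new object is~$\sH$, in which every cut has its own height function.
A single open condition on the convex hulls of their differentials holds both for pinched sides and for cylindrical sides.
Section~\ref{grids} passes between the two kinds of sides by explicit deformations of the height functions.
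These deformations leave the ambient manifold fixed, so they are indifferent to the geometry and to the fields.

Section~\ref{topological} treats the two topological models.
Section~\ref{locality} proves that $\sS$ satisfies codescent, which lets us replace an arbitrary presheaf by a tangential structure.
Section~\ref{proofs} assembles the results.

\subsection{Applications}

Theorem~\ref{intro.main} expresses all geometric field theories in terms of framed topological ones.

\begin{theorem}[Theorem~\ref{field.theories}]
For every site and every fibrant $\C\in\GCat$ there is a natural weak equivalence
$$\Map(\gBord_d^\F,\C)\simeq\Map^{\lgO(d)}\bigl(\theta_\F,\;U\mapsto\Map(\Bord_d^\fr,\C(U))\bigr).$$
Consequently, the geometric cobordism hypothesis holds for all sites in dimension~$d$
if and only if the framed cobordism hypothesis holds for the Calaque--Scheimbauer category in dimension~$d$.
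\end{theorem}

We neither prove nor assume the cobordism hypothesis.
We make no claims about the variant of the bordism category without isotopies.

\subsection{Previous work}

The axioms and the comparison conjecture are due to Grady--Pavlov \cite{GP}.
We know of no earlier proof of Theorem~\ref{intro.comparison}, even for the terminal field stack.
The closest results are the locality theorem and the geometric cobordism hypothesis of Grady--Pavlov \cite{GPLoc,GPGCH},
and the work of Kenig--Pavlov \cite{KP}, which uses locality to write moduli spaces of field theories on the smooth site as equivariant mapping spaces.
All of these work inside the model of \cite{GP} and its earlier versions.

The statement proved in Section~\ref{locality} is not new: in view of Section~\ref{grids}, it is the case of $\Emb_d$ of the main theorem of \cite{GPLoc}.
We include a short proof so that our results do not depend on that preprint.
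The filtration by directions and the use of spaces of subdivisions are taken from \cite{GPLoc};
the contractibility arguments are different and rest on a general position argument for maps to~$\RR^d$.
Sheaf models of bordism spaces, pushing to infinity, and creating collars by pullback are standard techniques from
Madsen--Weiss \cite{MW}, Galatius--Madsen--Tillmann--Weiss \cite{GMTW}, Galatius--Randal-Williams \cite{GRW}, and Schommer-Pries \cite{SP}.

\subsection*{Prerequisites}

We assume familiarity with homotopy colimits, complete Segal spaces, $\Gamma$-spaces, and transversality.
From the definition of a fibered geometric site with isotopies \cite[Section~4.2]{GP} we need the following.
An object $q\in\GEmb_d$ has a base $\flat q\in\GCart$ and a reduction $\red q$,
which is a smooth submersion with $d$-dimensional fibers over the cartesian space $\red\flat q$.
A map $f\colon U\to\flat q$ has a functorial pullback $f^*q$, which is compatible with reduction.
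Open subsets of reductions lift to open subobjects,
and every family of morphisms over an identity map of bases is cartesian with respect to~$\red$.

\section*{Table of notation}
\begin{center}
{\small
\begin{tabular}{c|c|l}
Notation&Definition&Description\\
\hline
$\Cat$&\ref{not.cat}&Symmetric monoidal $(\infty,d)$-categories\\
$\F\otimes T$&\ref{not.tensor}&Homotopy weighted colimit\\
$\F_U$, $\theta_\F$&\ref{def.theta}&The presheaf on $\Emb_d$ and the tangential structure associated to $\F$\\
$K$, $K^i_j$&\ref{def.germ}&The core of a grid and its faces\\
$\sG$&\ref{def.germ}&Cut germs\\
$\sH$, $\sH^{a,b}$, $\sS$&\ref{def.height}&Height grids, and those that are straight or thin in given directions\\
$\PBord^\theta$, $\sP$&\ref{def.cs}, \ref{def.P}&Calaque--Scheimbauer families with a $\theta$-structure or an embedding\\
$\SP^\theta$, $\sT^\theta$&\ref{def.sp}&The Schommer-Pries model and its transverse enlargement\\
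$\sS_i$&\ref{def.small}&Straight grids that can be subdivided into small pieces
\end{tabular}}
\end{center}

\section{Homotopy theory and higher categories}

This section collects the criteria that we use to recognize weak equivalences, and defines the tangential structure of a field stack.

\subsection{Smooth sets}

A \emph{smooth set} is a presheaf $L\mapsto X_L$ on the site $\Cart$ of cartesian spaces.
Weak equivalences of smooth simplicial sets are detected by the smooth singular complex functor $\sing$.
This functor computes the homotopy colimit over $\Cart^{\rm op}$, preserves finite products,
and inverts stalkwise weak equivalences (Pavlov \cite[Proposition~12.5]{Pavlov}).

\begin{proposition}
\label{criterion}
(Madsen--Weiss \cite[Proposition~2.18]{MW}.)
Let $f\colon X\to Y$ be a map of sheaves of sets on smooth manifolds.
Suppose that for every manifold~$L$, closed set $A\subset L$, element $y\in Y_L$, and lift $x$ of $y$ over a neighborhood of~$A$,
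there is $x'\in X_L$ that agrees with $x$ near~$A$ and a concordance from $y$ to $f(x')$ that is constant near~$A$.
Then $f$ is a weak equivalence.
\end{proposition}

\begin{remark}
We use two special cases.
The \emph{lifting criterion} is the case $f(x')=y$.
The \emph{deformation criterion} applies to an inclusion $X\subset Y$.
It asks for a smooth homotopy $y_s$, $0\le s\le1$, from $y$ to an element of~$X_L$ that stays in~$X$ over a fixed neighborhood of~$A$.
To reduce it to Proposition~\ref{criterion}, replace $s$ by $s\lambda$,
where $\lambda\colon L\to[0,1]$ vanishes near~$A$ and equals~$1$ outside a closed subset of that neighborhood.
\end{remark}

\subsection{Symmetric monoidal $(\infty,d)$-categories}

\begin{notation}
\label{not.cat}
Let $\Cat$ be the $\infty$-category obtained from presheaves of spaces on $\Gamma\times\Delta^{\times d}$
by inverting the Segal maps in every factor, the completeness maps in every factor~$\Delta$, and the globular maps \cite[Section~3.1]{GP}.
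Objects of $\Gamma\times\Delta^{\times d}$ are written $(\langle\ell\rangle,\mathbf m)$, where $\mathbf m=([m_1],\ldots,[m_d])$.
A map of presheaves is a \emph{levelwise equivalence} if it is a weak equivalence at every $(\langle\ell\rangle,\mathbf m)$,
and a \emph{local equivalence} if it becomes invertible in $\Cat$.
For presheaves of smooth simplicial sets, both terms refer to the image under $\sing$.
The model category $\GCat$ presents sheaves on $\GCart$ with values in $\Cat$.
In particular, a map that is a local equivalence for every $U\in\GCart$ is a weak equivalence in $\GCat$.
\end{notation}

\begin{proposition}
\label{stalks}
Let $f$ be a map of presheaves of smooth sets on $\Gamma\times\Delta^{\times d}$, and choose one of the $d+1$ factors.
Suppose that after evaluating at any objects of the other factors and passing to any stalk,
$f$ becomes a Joyal equivalence of simplicial sets (for a factor~$\Delta$)
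or a map of $\Gamma$-sets inverted by Segal's localization (for the factor~$\Gamma$).
Then $f$ is a local equivalence.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the localization of presheaves of spaces on the chosen factor onto complete Segal spaces or special $\Gamma$-spaces.
In the first case it inverts Joyal equivalences (Joyal--Tierney \cite[Section~4]{JT}).
Local objects are characterized by finite homotopy limits, so $\Lambda$ commutes with filtered colimits, hence with stalks.
Apply $\Lambda$ separately for each $L\in\Cart$.
Then $\Lambda f$ is a stalkwise equivalence, so $\sing\Lambda f$ is an equivalence.
A unit map $X\to\Lambda X$ is a $\Lambda$-equivalence for each~$L$, and remains one after applying the homotopy colimit $\sing$.
Hence $\sing f$ is a $\Lambda$-equivalence for all values of the other variables.
Objects of $\Cat$ are $\Lambda$-local for all values of the other variables, which proves the claim.
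\end{proof}

\begin{remark}
\label{least}
Let $w\mapsto X_w$ be an order-preserving map from a poset to the subpresheaves of a presheaf of sets~$X$.
Suppose that for each element $x$ of~$X$ the poset $\{w\mid x\in X_w\}$ has a least element.
Then $\hocolim X_w\to X$ is an objectwise weak equivalence, because its fiber over~$x$ is the nerve of that poset.
\end{remark}

\subsection{Field stacks and tangential structures}

\begin{notation}
\label{not.tensor}
For an enriched presheaf $\F$ and a covariant enriched functor~$T$ on the same category, $\F\otimes T$ denotes the homotopy weighted colimit.
It is computed by the two-sided bar construction, which is formed separately for each $L\in\Cart$.
Applying $\sing$ turns it into the coend of the associated functors of $\infty$-categories.
The axioms of Definition~\ref{axioms} amount to a natural weak equivalence \cite[Section~6.1]{GP}
\begin{equation}
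\label{weighted}
\gBord_d^\F\simeq\F\otimes\EBord_d.
\end{equation}
\end{notation}

For a vector bundle $\theta$ of rank~$d$, a \emph{$\theta$-structure} on a rank~$d$ vector bundle is a continuous map to~$\theta$ that is a linear isomorphism on each fiber.
Let $\F_\theta$ be the enriched presheaf on $\Emb_d$ for which $\F_\theta(M)_L$ is the set of $\theta$-structures on $TM\times L$.
Conversely, the endomorphisms of $\RR^d$ in $\Emb_d$ form a monoid equivalent to $\lgO(d)$,
so the value at~$\RR^d$ of any enriched presheaf is an $\lgO(d)$-space, or equivalently a vector bundle over its homotopy quotient.
The following is well known; see Boavida de Brito--Weiss \cite{BW}.

\begin{proposition}
\label{sheafification}
Let $\F$ be a field stack on $\Emb_d$ and set $\theta=\F(\RR^d)$.
In the $\infty$-category of presheaves there is a natural map $\F\to\F_\theta$ that exhibits $\F_\theta$ as the localization of~$\F$ at the \v Cech nerves of open covers.
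\end{proposition}

\begin{proof}
Let $\iota$ be the inclusion of the full sub-$\infty$-category on~$\RR^d$.
The right Kan extension $\iota_*$ is fully faithful.
Since $\emb(\RR^d,M)$ is equivalent to the frame bundle of~$M$, we have $\iota_*\theta\simeq\F_\theta$.
This is a sheaf, because the frame bundle is the homotopy colimit of the \v Cech nerve of any open cover.
A map of sheaves that is an equivalence at~$\RR^d$ is an equivalence,
because every $d$-manifold has a cover whose nonempty finite intersections are diffeomorphic to~$\RR^d$.
Thus sheaves form the essential image of $\iota_*$, and the unit $\F\to\iota_*\iota^*\F$ is the localization map.
\end{proof}

\begin{definition}
\label{def.theta}
For $q\in\GEmb_d$ and a morphism $f\colon U\to\flat q$ in $\GCart$, write $N_f\to\red U$ for the submersion $\red(f^*q)$.
For $M\in\Emb_d$ set
$$R(q,U)(M)=\coprod_{f\colon U\to\flat q}\emb_{\red U}(M\times\red U,N_f),$$
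where each summand is the smooth set of open embeddings over $\red U$.
This is covariant in~$q$ and contravariant in $U$ and~$M$.
For a field stack $\F$ on $\GEmb_d$ we define a field stack on $\Emb_d$ and an $\lgO(d)$-space by
$$\F_U=\F\otimes R(-,U),\qquad\theta_\F(U)=\F_U(\RR^d).$$
\end{definition}

\begin{remark}
\label{smooth.case}
For the site of smooth families, and for $\Emb_d$ itself, $R(q,U)(M)$ is the hom object from $M\times U\to U$ to~$q$.
The co-Yoneda lemma then gives $\F_U(M)\simeq\F(M\times U\to U)$.
\end{remark}

\section{Cut grids and height grids}
\label{grids}

Throughout this section, $N\to B$ is a submersion with $d$-dimensional fibers,
and $\dd h$ denotes the differential of a function~$h$ along the fibers.
A \emph{labeling} of an open set $O\subset N$ is a locally constant map $O\to\{1,\ldots,\ell\}$.

\subsection{Germs of cut grids}

A \emph{cut} of an open set $O\subset N$ is its partition into three parts by the sign of a smooth function~$h$ with $\dd h\ne0$ on $h^{-1}(0)$.
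We call $h$ a \emph{height function} of the cut.
Two height functions of the same cut differ by a positive smooth factor.

\begin{definition}
\label{def.germ}
A \emph{cut germ} of type $(\langle\ell\rangle,\mathbf m)$ is represented by a labeled open set $O\subset N$
and cuts of~$O$ indexed by a \emph{direction} $1\le k\le d$ and an integer $0\le j\le m_k$.
In terms of height functions $h^k_j$, we require the following.
\begin{enumerate}
\item If $h^k_{j-1}(x)<0$, then $h^k_j(x)<0$.
\item The \emph{core} $K=\{x\in O\mid h^k_0(x)\ge0\ge h^k_{m_k}(x)\text{ for all }k\}$ is proper over~$B$.
\item At each point of~$K$, cuts through this point in pairwise distinct directions have linearly independent differentials.
\item For $i<k$, all cuts in direction~$k$ coincide near each \emph{face} $K^i_j=K\cap\{h^i_j=0\}$.
\end{enumerate}
Two representatives are identified if they have the same core and agree near it.
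Morphisms of $\Delta^{\times d}$ delete or repeat cuts.
Morphisms of $\Gamma$ change the labels and discard the components sent to the base point.
The resulting presheaf on $\Gamma\times\Delta^{\times d}$ is denoted by $\sG[N\to B]$.
\end{definition}

\begin{notation}
\label{not.families}
Let $\sX$ be $\sG$ or one of the variants defined below.
It is compatible with base change and covariant for open embeddings over~$B$.
For a submersion $N\to V$ to a cartesian space, set
$$\sX(N/V)_L=\sX[N\times L\to V\times L].$$
This is a sheaf in the manifold~$L$.
We write $\sX(N)$ if $V$ is a point.
For $q\in\GEmb_d$ and $U\in\GCart$ set
$$\sX^q(U)=\coprod_{f\colon U\to\flat q}\sX(N_f/\red U).$$
Then $q\mapsto\sX^q$ is an enriched functor $\GEmb_d\to\GCat$.
\end{notation}

Recall from \cite[Section~6.2]{GP} that an $L$-point of $\EBord_d^q(U)$ is represented by a map $f\colon U\to\flat q$,
an $L$-family of open embeddings $\rho\colon r\to f^*q$ over $\id_U$,
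and an $L$-family of compact globular monoidal cut grids on $\red r$.
Representatives are identified with their restrictions along families of open embeddings whose images contain the core.
Compactness and globularity are conditions (2) and~(4).
Transversality is the requirement that, for cuts in pairwise distinct directions, $0$ have a neighborhood of fiberwise regular values of a tuple of height functions.
Transporting the grid along $\red\rho$ and taking its germ gives a map $\EBord_d^q\to\sG^q$, which is an enriched natural transformation in~$q$.

\begin{proposition}
\label{embedded}
The map $\EBord_d^q\to\sG^q$ is a weak equivalence in $\GCat$.
For the site $\Emb_d$ it is a levelwise equivalence.
\end{proposition}

\begin{proof}
We show that the map is surjective and injective locally on $\red U\times L$.
Fix $f$, a point of $\red U\times L$, a germ with core~$K$, and an open set $O\supset K$ on which it is defined.
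By properness, the point has a neighborhood $\red U'\times L'$, with $L'$ relatively compact,
and there is a relatively compact open set $O'\subset N_f$ such that $O'\times L'$ contains the part of $K$ over this neighborhood and has closure in~$O$.
The part of $O'$ over $\red U'$ lifts to an open subobject $r$ of $(f|_{U'})^*q$.

For surjectivity, take $O$ so small that condition~(3) holds at all of its points.
By compactness, $0$ has a neighborhood of fiberwise regular values for each relevant tuple of height functions on $O'\times L'$.
Hence the cuts form a compact globular monoidal cut grid on $\red r$, which lifts the germ over $U'\times L'$.

For injectivity, suppose that two representatives with embeddings $\rho_1$ and $\rho_2$ have the same germ.
Take $O$ inside both images and so small that the two grids agree on it.
Since $\rho_1$ and $\rho_2$ are cartesian with respect to $\red$, the constant family of inclusions of~$r$ factors through both over $U'\times L'$.
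So the two representatives have a common restriction there.

For $\Emb_d$ we have shown that the map is a stalkwise bijection, hence a levelwise equivalence.
In general, fibrant objects of $\GCat$ satisfy descent in~$U$.
They are homotopy constant in~$L$, so they also satisfy descent for good covers of~$L$.
By local compactness, covers in the two separate variables generate the product topology.
A local isomorphism of presheaves of sets becomes an equivalence after \v Cech localization (Dugger--Hollander--Isaksen \cite[Appendix~A]{DHI}),
so our map induces equivalences on mapping spaces into fibrant objects.
\end{proof}

\subsection{Height grids}

\begin{definition}
\label{def.height}
A \emph{height grid} of type $(\langle\ell\rangle,\mathbf m)$ is represented by a labeled open set $O\subset N$ and, for each direction~$k$, smooth functions
$$h^k_0\ge\cdots\ge h^k_{m_k}\text{ on }O,\qquad t^k_0\le\cdots\le t^k_{m_k}\text{ on }B.$$
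The core $K$ and the faces $K^i_j$ are given by the formulas of Definition~\ref{def.germ}.
We require $K$ to be proper over~$B$, and impose the following condition.
\begin{enumerate}
\item[($\pitchfork$)]
At every point of $K^i_j$, the covectors $\dd h^i_j,\xi_{i+1},\ldots,\xi_d$ are linearly independent
whenever each $\xi_k$ is a convex combination of $\dd h^k_0,\ldots,\dd h^k_{m_k}$.
\end{enumerate}
Two representatives are identified if they have the same~$t$ and the same core, and agree near the core.
Deleting a pair $(h^k_j,t^k_j)$ shrinks the core, the faces, and the convex hulls, so height grids form a presheaf $\sH[N\to B]$ on $\Gamma\times\Delta^{\times d}$.
A height grid is
\begin{itemize}
\item \emph{straight} in direction $k$ if $p_k=h^k_j+t^k_j$ is independent of~$j$ near~$K$;
\item \emph{thin} in direction $k$ if $h^k_0=\cdots=h^k_{m_k}$ near every face $K^i_j$ with $i<k$.
\end{itemize}
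For $0\le a<b\le d+1$, let $\sH^{a,b}\subset\sH$ consist of the grids that are straight in all directions $k\le a$ and thin in all directions $k\ge b$.
Thus $\sH=\sH^{0,d+1}$.
We set $\sS=\sH^{d,d+1}$ and call its elements \emph{straight grids}.
\end{definition}

A straight grid is the same as a tuple $t$ and a labeled germ of a map $p$ to $\RR^d$ along the preimage $K$ of the box $\prod_k[t^k_0,t^k_{m_k}]$,
such that $K$ is proper over~$B$ and $p_{\ge i}=(p_i,\ldots,p_d)$ is a fiberwise submersion at the points of~$K$ where $p_i=t^i_j$.

\begin{remark}
\label{perturbation}
Height grids are stable under perturbation.
Choose an open neighborhood $O'$ of~$K$ whose closure lies in~$O$ and is proper over~$B$.
Replace the $h^k_j$ by ordered functions that are fiberwise $C^1$-close to them, the permitted error being a small positive function on~$B$.
By compactness, the new core and faces in $\overline{O'}$ lie in prescribed neighborhoods of the old ones.
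Linear independence for a compact set of convex combinations is an open condition, so the restriction to~$O'$ is again a height grid.
\end{remark}

\begin{proposition}
\label{forget}
Passing from functions to their cuts defines a levelwise equivalence $\sH^{0,1}(N/V)\to\sG(N/V)$.
\end{proposition}

\begin{proof}
By ($\pitchfork$), the functions of a height grid define cuts near~$K$ that satisfy condition~(3) of Definition~\ref{def.germ}.
Thinness gives condition~(4), so the map is defined.

Conversely, suppose that we choose ordered height functions for a cut germ, thin in every direction.
At a point of $K^i_j$, the functions in a direction $k>i$ agree nearby and vanish at the point.
So ($\pitchfork$) follows from condition~(3).
Therefore a lift of a cut germ is just a choice of $t$ and of ordered thin height functions.
Such choices can be patched by partitions of unity, since the differentials of two height functions are positively proportional along their cut.
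To verify the lifting criterion, it remains to find the functions near a given point $x\in K$.

Fix a direction~$k$.
For cuts that miss~$x$, use the constant $1$ or~$-1$.
By condition~(1), the cuts through~$x$ are tangent there and have the same coorientation.
In a suitable chart $(y,z)$, with $\partial/\partial y$ vertical, they have height functions $y-g_j(z)$, where $g_j$ is nondecreasing in~$j$.
On a small enough chart all of these functions are ordered.
If $x$ lies on a face in a direction $i<k$, the cuts coincide near~$x$ and so do the functions.
Otherwise, shrink the chart so that it misses those faces.
\end{proof}

\subsection{Straightening and thinning}

In the next two proofs we check the deformation criterion over $B=V\times L$.
Only the functions in direction~$k$ change.
We omit the superscript~$k$ on them and write $m=m_k$.

\begin{proposition}
\label{straighten}
For $1\le k<b\le d+1$, the inclusion $\sH^{k,b}(N/V)\subset\sH^{k-1,b}(N/V)$ is a levelwise equivalence.
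\end{proposition}

\begin{proof}
First deform $(h_j,t_j)$ linearly to $(h_j-j\varepsilon,t_j+j\varepsilon)$, where $\varepsilon$ is a small positive smooth function on~$B$.
This is a path of height grids by Remark~\ref{perturbation}.
It does not change the sums $h_j+t_j$, so it preserves straightness wherever that holds.
It preserves thinness in the directions $\ge b$, because the new faces are close to the old ones.
We may therefore assume $h_{j-1}-h_j\ge\varepsilon$.

Choose nondecreasing smooth functions $\chi,\psi\colon\RR\to\RR$ as follows.
We have $\chi(0)=0$, $\chi'(0)>0$, and $\chi(u)=\pm1$ for $\pm u\ge1$.
We have $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$, and $\psi'>0$ on $(0,1)$.
Set
$$g=\sum_{j=0}^m\chi\Bigl({h_j\over\varepsilon}\Bigr)+\sum_{j=1}^m\psi\Bigl({h_{j-1}\over h_{j-1}-h_j}\Bigr),\qquad\tau_j=3j-m.$$
Where $h_j\ge0$, the terms of the first sum with index less than~$j$ and the terms of the second sum with index at most~$j$ equal~$1$.
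This gives $g\ge\tau_j+\chi(h_j/\varepsilon)$.
Where $h_j\le0$, the terms with index greater than~$j$ equal $-1$ in the first sum and $0$ in the second.
This gives $g\le\tau_j+\chi(h_j/\varepsilon)$.
Hence $g-\tau_j$ has the same sign as~$h_j$.

The differential of the $j$th term of the second sum is
$$\psi'\cdot{-h_j\,\dd h_{j-1}+h_{j-1}\,\dd h_j\over(h_{j-1}-h_j)^2},$$
and the factor $\psi'$ is nonzero exactly where $h_{j-1}>0>h_j$.
Thus $\dd g=\sum_jc_j\,\dd h_j$ with all $c_j\ge0$.
At a point of~$K$, either some $h_j$ vanishes or $h_{j-1}>0>h_j$ for some~$j$, so not all coefficients are zero.
Where $h_j=0$, only $c_j$ is nonzero.

Now deform $(h_j,t_j)$ to
$$h_j^s=(1-s)h_j+s(g-\tau_j),\qquad t_j^s=(1-s)t_j+s\tau_j.$$
The signs of the functions do not change, so neither do the core and the faces.
On~$K$, each convex combination of the $\dd h_j^s$ is a positive multiple of a convex combination of the $\dd h_j$.
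On $K^k_j$, the covector $\dd h_j^s$ is a positive multiple of $\dd h_j$.
So ($\pitchfork$) is preserved.
Finally, $h_j^s+t_j^s=(1-s)(h_j+t_j)+sg$.
Hence the grid is straight in direction~$k$ at $s=1$, and it is straight for all~$s$ wherever it was straight at the start.
\end{proof}

\begin{proposition}
\label{thin}
For $1\le k\le d$, the inclusion $\sH^{k-1,k}(N/V)\subset\sH^{k-1,k+1}(N/V)$ is a levelwise equivalence.
\end{proposition}

\begin{proof}
Take a grid that is straight in the directions $<k$ and thin in the directions~$>k$.
For $a<k$ and a positive smooth function $\varepsilon$ on~$B$, set
$$Z_a=\{x\in K\mid|h^a_j(x)|\le\varepsilon\text{ for some }j\}.$$
Choose $\varepsilon$ so small that two properties of the faces $K^a_j$ extend to~$Z_a$.
First, $\dd p_a,\xi_{a+1},\ldots,\xi_d$ are independent on~$Z_a$ for all convex combinations as in ($\pitchfork$).
Second, in each direction $>k$ all functions agree near~$Z_a$.
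Let $\beta\colon\RR\to[0,1]$ be smooth, equal to~$1$ near~$0$, and supported in $(-1,1)$.
Put
$$\rho=1-\prod_{a<k}\prod_j\bigl(1-\beta(h^a_j/\varepsilon)\bigr),\qquad h_j^s=(1-s\rho)h_j+s\rho h_0,$$
and leave $t$ unchanged.
The functions $h_j^s$ are ordered, $h_0^s=h_0$, and $h_m^s\ge h_m$.
So the new cores form a closed subset of $K\times[0,1]$, which is proper over $B\times[0,1]$.

We check ($\pitchfork$) at a point $x$ of a new face in direction~$i$.
If $x$ lies in no~$Z_a$, nothing has changed near~$x$.
Otherwise, let $a$ be the least index with $x\in Z_a$.
Then $a\le i$: this is clear for $i\ge k$, and for $i<k$ we have $x\in Z_i$.
At~$x$, the covector $\dd\rho$ lies in the span of $\dd p_a,\ldots,\dd p_{k-1}$.
So any convex combination $\xi_k^s$ of the $\dd h_j^s$ is congruent, modulo this span, to a convex combination of the $\dd h_j$.
Therefore
$$\dd p_a,\ldots,\dd p_{k-1},\xi_k^s,\xi_{k+1},\ldots,\xi_d$$
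are independent.
Every list of covectors in ($\pitchfork$) for direction~$i$ is a sublist of one of these.

New faces in directions other than~$k$ are contained in the old ones.
New faces in direction~$k$ are contained in the union of the old ones and the sets~$Z_a$.
Hence thinness in the directions $>k$ persists, and so does thinness in direction~$k$ wherever it held at the start.
Since $\rho=1$ near the faces in directions~$<k$, the grid is thin in direction~$k$ at $s=1$.
\end{proof}

\begin{proposition}
\label{zigzag}
The natural maps
$$\sG(N/V)\longleftarrow\sH^{0,1}(N/V)\longrightarrow\sH(N/V)\longleftarrow\sS(N/V)$$
are levelwise equivalences.
\end{proposition}

\begin{proof}
The first map is treated in Proposition~\ref{forget}.
By Proposition~\ref{straighten}, every inclusion $\sH^{a,b}\subset\sH^{0,b}$ is a levelwise equivalence, which covers the third map.
Together with Proposition~\ref{thin} and the 2-out-of-3 property, this shows that every inclusion $\sH^{0,k}\subset\sH^{0,k+1}$ is a levelwise equivalence.
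Their composite is the second map.
\end{proof}

\section{Topological bordism categories}
\label{topological}

\subsection{The model of Calaque--Scheimbauer}

\begin{definition}
\label{def.cs}
A \emph{Calaque--Scheimbauer family} of type $(\langle\ell\rangle,\mathbf m)$ over a manifold~$B$ consists of the following data.
\begin{itemize}
\item Smooth functions $a^k_j<b^k_j$ on~$B$, for $1\le k\le d$ and $0\le j\le m_k$, both nondecreasing in~$j$.
They define a family of open boxes $Q\subset B\times\RR^d$ with fibers $\prod_k(a^k_0,b^k_{m_k})$.
\item A labeled submanifold $E\subset Q\times\RR^\infty$ whose projection to $\RR^\infty$ lies, locally over~$B$, in a bounded subset of some~$\RR^n$.
\end{itemize}
Write $p\colon E\to\RR^d$ for the projection.
We require that $E\to Q$ be proper, that $E\to B$ be a submersion with $d$-dimensional fibers,
and that $p_{\ge i}$ be a fiberwise submersion wherever $p_i\in[a^i_j,b^i_j]$ for some~$j$.
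Morphisms of $\Delta^{\times d}$ delete or repeat intervals and restrict~$E$ to the new box, and $\Gamma$ acts as before.
Let $\PBord^\theta_L$ be the set of such families over~$L$ with a $\theta$-structure on the vertical tangent bundle.
\end{definition}

The simplices of the Segal space of Calaque--Scheimbauer \cite[Sections 5 and~7, Definition~9.10]{CS} are such families over extended simplices.
They use one space~$\RR^n$ for the whole family, which does not affect stalks and hence does not affect $\sing$.
Their triviality requirement on the submersion is automatic by the next proposition.
Thus their category $\Bord_d^\theta$ is the image of $\sing\PBord^\theta$ in $\Cat$.

\begin{proposition}
\label{trivial}
A family $E$ over $B\times\RR$ is diffeomorphic over $B\times\RR$ to $E|_{B\times\{0\}}\times\RR$.
If $E$ is constant in the $\RR$-direction over a neighborhood of a closed set $A\subset B$, the diffeomorphism can be chosen to be the identity near~$A$.
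In particular, a family over a cartesian space is a trivial fiber bundle.
\end{proposition}

\begin{proof}
Put $\bar p_i=(p_i-a^i_0)/(b^i_{m_i}-a^i_0)$, and let $Z_i\subset E$ be the closed set where $p_i\le b^i_0$ or $p_i\ge a^i_{m_i}$.
At any $x\in E$, the functions $\bar p_i$ with $x\in Z_i$ have independent fiberwise differentials.
So near~$x$ the unit vector field on~$\RR$ has a lift $X$ with $X\bar p_i=0$ on~$Z_i$ for all~$i$.
These conditions are convex.
A partition of unity gives a global lift, which we can take to be the product lift near~$A$.
Along an integral curve over a bounded time interval, $\bar p_i$ is stationary whenever it is close to $0$ or~$1$.
By properness the curve stays in a compact set.
Hence $X$ is complete, and its flow is the required diffeomorphism.
\end{proof}

\begin{definition}
\label{def.P}
For a submersion $N\to V$ with $d$-dimensional fibers and cartesian base, let $\sP(N/V)_L$ be the set of Calaque--Scheimbauer families $E$ over~$L$
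together with an open embedding $E\times V\to N\times L$ over $V\times L$.
Define $\sP(N)$ and $\sP^q$ as in Notation~\ref{not.families}.
Transporting $p$ along the embedding and setting $t^k_j=(a^k_j+b^k_j)/2$ gives a natural map $\sP(N/V)\to\sS(N/V)$.
\end{definition}

\begin{proposition}
\label{PtoS}
The map $\sP(N/V)\to\sS(N/V)$ is a levelwise equivalence.
\end{proposition}

\begin{proof}
Factor the map as $\sP(N/V)\subset\sP'\to\sS(N/V)$,
where $\sP'_L$ consists of families $E$ over $B=V\times L$ with an open embedding $E\to N\times L$ over~$B$.

For the inclusion we use the deformation criterion.
Pull $E$ back along a smooth homotopy $V\times\RR\to V$ from the identity to a constant map.
The resulting family over $B\times\RR$ is constant in the $\RR$-direction wherever $E$ comes from~$L$.
Trivialize it by Proposition~\ref{trivial}, using the identity near $V\times A$,
and transport the embedding into $N\times L$ by this trivialization.
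This is the required homotopy.

For the second map we use the lifting criterion.
Let $(O,p,t)$ be a straight grid over~$B$, and choose $O'$ as in Remark~\ref{perturbation}.
Let $E'$ be a lift over a neighborhood of~$A$, with intervals $[t^k_j-r^k_j,t^k_j+r^k_j]$.
By compactness, there is a positive smooth function $\varepsilon$ on~$B$ with the following property.
For any intervals with midpoints $t^k_j$ and radii at most~$\varepsilon$, the preimage in~$O'$ of the open box is proper over that box
and satisfies the submersion condition of Definition~\ref{def.cs}.
Moreover, over a smaller neighborhood of~$A$ it coincides, together with $p$ and the labeling, with the part of~$E'$ over that box.

Using cutoff functions on~$L$, change the radii in two stages as we move away from~$A$ inside this neighborhood.
First multiply all $r^k_j$ by a common factor in $(0,1]$ until they are at most~$\varepsilon$.
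Then interpolate linearly to~$\varepsilon$, and use $\varepsilon$ on the rest of~$B$.
Both stages keep the endpoints nondecreasing in~$j$.
Restricting $E'$ during the first stage and $O'$ from then on gives an open set $E\subset N\times L$ with a proper map to the new family of boxes.

It remains to extend the coordinate $e'\colon E'\to\RR^\infty$ from a neighborhood of~$A$.
Choose a bounded embedding $e''\colon N\to\RR^n$ and a countable partition of unity $\{\rho_\nu\}$ on~$B$ with compact supports.
Choose pairwise disjoint blocks of $n$ coordinates in $\RR^\infty$ such that the $\nu$th block is not used by~$e'$
over the intersection of the support of $\rho_\nu$ with a fixed closed neighborhood of $V\times A$.
Let $e$ be the map with $\rho_\nu e''$ in the $\nu$th block.
Take $\lambda'e'+\lambda e$, where $\lambda$ vanishes near~$A$, and $\lambda'$ equals~$1$ near the zero set of~$\lambda$ and is supported in that neighborhood.
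Together with~$p$ this is a proper injective immersion on each fiber, and it gives the required lift.
\end{proof}

\begin{proposition}
\label{coyoneda}
Regard $M\mapsto\sP(M)$ as an enriched functor on $\Emb_d$.
Pulling back $\theta$-structures and composing embeddings define natural levelwise equivalences
$$\F_\theta\otimes\sP\to\PBord^\theta,\qquad\emb_V(-\times V,N)\otimes\sP\to\sP(N/V).$$
\end{proposition}

\begin{proof}
Fix $(\langle\ell\rangle,\mathbf m)$ and $L\in\Cart$.
By Proposition~\ref{trivial}, each family $E$ over~$L$ admits a trivialization $E\cong M_E\times L$.
So on the ordinary category of $d$-manifolds and $L$-families of open embeddings,
the functor $M\mapsto\sP(M)_L$ is the coproduct over~$E$ of the functors corepresented by~$M_E$.
By the co-Yoneda lemma, $(\F\otimes\sP)_L\simeq\coprod_E\F(M_E)_L$ for any~$\F$.
For the two presheaves in the statement, this coproduct is the set of $L$-points of the target.
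\end{proof}

\subsection{The model of Schommer-Pries}

In this subsection $\theta$ is pulled back from the universal bundle along a fibration, which is no restriction up to equivalence.
We continue to describe tangential structures by bundle maps.

\begin{definition}
\label{def.sp}
Consider pairs $(t,W)$, where $t^k_0\le\cdots\le t^k_{m_k}$ are real numbers
and $W\subset D^n\times\RR^d$ is a labeled $d$-dimensional submanifold with a $\theta$-structure, closed as a subset and disjoint from the boundary.
Give them the topology of smooth convergence on compact sets (Galatius--Randal-Williams \cite[Section~2]{GRW}),
which is also the topology used by Schommer-Pries \cite[Appendix~A]{SP}, and take the colimit over~$n$.
We say that $W$ is \emph{cylindrical} over an open set $Y\subset\RR^{\{i,\ldots,d\}}$
if its part over~$Y$ is a product $W_0\times Y$, with labeling and $\theta$-structure independent of the point of~$Y$.
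\begin{itemize}
\item (Schommer-Pries \cite[Definition~5.8]{SP}.)
The subspace $\SP^\theta$ consists of the pairs for which $W$ is cylindrical over a neighborhood of $\{t^i_j\}\times\RR^{\{i+1,\ldots,d\}}$ for all $i$ and~$j$.
\item The open subspace $\sT^\theta\supset\SP^\theta$ consists of the pairs for which $p_{\ge i}$ is a submersion
at all points of~$W$ over $\prod_k[t^k_0,t^k_{m_k}]$ where $p_i=t^i_j$ for some~$j$.
\end{itemize}
Both are presheaves on $\Gamma\times\Delta^{\times d}$.
For the comparison with the little disks structure used in \cite{SP}, see Remark~\ref{disks}.
\end{definition}

In a continuous family in $\SP^\theta$ the collars need not have uniform width, even when two cuts collide.
The following construction deals with this.

\begin{proposition}
\label{reparam}
To every tuple $t_0\le\cdots\le t_m$ of real numbers one can assign, continuously in the tuple and in $s\in[0,1]$,
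a nondecreasing smooth map $\alpha_s\colon\RR\to\RR$ and a tuple $t^s_0\le\cdots\le t^s_m$ such that:
\begin{enumerate}
\item $\alpha_0=\id$, and $\alpha_s(t^s_j)=t_j$ for all $s$ and~$j$;
\item if $\alpha_s'(u)=0$, then $\alpha_s(u)$ is one of the~$t_j$;
\item $\alpha_1$ is constant on each interval $[t^1_j-1,t^1_j+1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We concatenate $2(m+1)$ deformations.
Fix a smooth increasing homeomorphism $\kappa$ of~$\RR$ that vanishes to infinite order at~$0$ and has positive derivative elsewhere.
For $j=0,\ldots,m$ in turn, let $c$ be the current position of the $j$th marked point.
Precompose the current map with
$$u\mapsto c+(1-s)(u-c)+s\kappa(u-c),$$
and replace all marked points by their preimages.
These maps are homeomorphisms, also at $s=1$, so the preimages vary continuously.
At the end, all derivatives of the resulting map $\alpha$ vanish at every marked point.

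Next, for $j=0,\ldots,m$ in turn, and with $c$ as before, replace $\alpha$ by the map equal to
$\alpha(u+s)$ for $u\le c-s$, to $\alpha(c)$ for $|u-c|\le s$, and to $\alpha(u-s)$ for $u\ge c+s$.
Move the marked points with index less than~$j$ by $-s$, and those with index greater than~$j$ by~$s$.
Since all derivatives of $\alpha$ vanish at~$c$, this is a continuous family of smooth maps.
The intervals inserted earlier lie to the left of~$c$ and are only translated.
\end{proof}

\begin{proposition}
\label{SPtoT}
The inclusion $\SP^\theta\subset\sT^\theta$ is a levelwise equivalence.
\end{proposition}

\begin{proof}
We deform any compact family in $\sT^\theta$ into $\SP^\theta$ in such a way that members of $\SP^\theta$ stay in $\SP^\theta$.
This shows that the relative homotopy sets are trivial.

For a smooth map $\varphi\colon\RR^d\to\RR^d$, let $\varphi^*W$ be the preimage of~$W$ under $\id\times\varphi$.
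Suppose that at each of its points the linear maps $J_r=\id\oplus((1-r)\id+r\,D\varphi)$, $0\le r\le1$, are transverse to $TW$.
Then $\varphi^*W$ is a submanifold.
Parallel transport in the tautological bundle along the path of planes $J_r^{-1}TW$ gives it a $\theta$-structure.
This construction is continuous in $(\varphi,W)$ and returns $W$ when $\varphi=\id$.
If $\varphi$ is a product of maps of one variable and sends new cut values to the corresponding old ones,
then it carries members of $\SP^\theta$ to members of $\SP^\theta$.
Indeed, a splitting $TW=TW_0\oplus\RR^{\{i,\ldots,d\}}$ persists along the path of planes.

By compactness, the submersion conditions hold over a uniform neighborhood of the closed box.
Pull back along an isotopy of products of open embeddings $\RR\to\RR$ that is the identity near the box and ends with image in that neighborhood.
After this we have the following.
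\begin{enumerate}
\item[($*$)] For all $k$ and $j$, the map $p_{\ge k}$ is a submersion at every point of~$W$ where $p_k=t^k_j$.
\end{enumerate}

Suppose inductively that ($*$) holds and that for $k<i$ the manifold $W$ is cylindrical over the product of an interval around each $t^k_j$ with $\RR^{\{k+1,\ldots,d\}}$.
Apply Proposition~\ref{reparam} to the cuts in direction~$i$, and pull back along
$$\varphi(x)=(x_{<i},\alpha(x_i),\beta(x_i)x_{>i}).$$
In a first stage, $\beta=1$ and $\alpha=\alpha_s$, with new cuts $t^s_j$.
In a second stage, $\alpha=\alpha_1$, and $\beta$ moves linearly from~$1$ to $\prod_j(1-\gamma(u-t^1_j))$.
Here $\gamma\colon\RR\to[0,1]$ is smooth, equals~$1$ on $[-\frac12,\frac12]$, and is supported in $(-1,1)$.

At a point where $\alpha(x_i)$ is an old cut value, $p_{\ge i}$ is a submersion on~$W$.
That is, $TW$ is transverse to $\RR^n\oplus\RR^{\{1,\ldots,i-1\}}$, on which every $J_r$ is the identity.
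So the pullback is defined there, and $p_{\ge i}$ is a submersion on it.
At any other point, every $J_r$ is invertible and $\varphi$ is a local diffeomorphism that preserves the coordinates~$x_{>i}$.
Near the cuts in directions $k<i$ the pullback changes nothing, since $W$ is cylindrical there.
Thus ($*$) and the inductive hypothesis persist.
At the end, $\varphi(x)=(x_{<i},t^i_j,0)$ for $|x_i-t^1_j|<\frac12$, so the result is cylindrical there.

The first stage uses product maps, so it preserves $\SP^\theta$.
The second stage is constant on members of $\SP^\theta$,
because it changes $\varphi$ only at points mapped to $\{t^i_j\}\times\RR^{\{i+1,\ldots,d\}}$, near which $W$ is cylindrical.
After the step $i=d$ the whole family lies in $\SP^\theta$.
\end{proof}

\begin{proposition}
\label{TtoCS}
The presheaves $\sT^\theta$ and $\sing\PBord^\theta$ are connected by natural levelwise equivalences.
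\end{proposition}

\begin{proof}
Let $\sT^{\rm sm}$ be the sheaf of smooth families in $\sT^\theta$:
$t$ is smooth, the total space is a submanifold submersive over~$L$, and the $\theta$-structure is continuous.
We use smooth approximation as in Galatius--Randal-Williams \cite[Section~2.4]{GRW}.
It says that a continuous family of $\theta$-submanifolds admits a homotopy that is smooth on a prescribed open set at all positive times,
is constant outside a prescribed neighborhood of the closure of that set, and preserves smoothness where it already holds.
We apply it to compact families after shrinking the disk radially, so that the homotopy avoids its boundary.
The tuples $t$ range over a convex set and can be smoothed directly.
Since $\sT^\theta$ is open, it follows that the map from $\sing\sT^{\rm sm}$ to the singular complex of $\sT^\theta$ is a weak equivalence.

Identify the interior of $D^n$ radially with~$\RR^n$.
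Let $\sT^+$ be the sheaf of smooth families $W$ together with intervals as in Definition~\ref{def.cs}
such that the part of~$W$ over the open box is a Calaque--Scheimbauer family.
Taking midpoints and restricting to the box give maps
$$\sT^{\rm sm}\longleftarrow\sT^+\longrightarrow\PBord^\theta.$$
The left map satisfies the lifting criterion, by the choice of radii made in the proof of Proposition~\ref{PtoS}.

The right map is a smooth homotopy equivalence.
Choose, smoothly in the intervals, a product $\psi$ of increasing diffeomorphisms from $\RR^d$ onto the open box
that is the identity on the box obtained by halving all radii.
A homotopy inverse halves the radii and replaces $E$ by $\psi^*E$.
One composite just halves the radii, and is homotopic to the identity by scaling them.
For the other composite, first scale the radii and then pull back along the open embeddings $(1-s)\id+s\psi$.
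\end{proof}

\begin{remark}
\label{disks}
The little disks operad acts by juxtaposing manifolds that have the same~$t$, and the maps $\SP^\theta\to\sT^\theta\gets\sT^{\rm sm}$ respect this action.
On $\sT^{\rm sm}$, it defines the same symmetric monoidal structure as the labelings.
To see this, consider $\ell$-tuples $W_1,\ldots,W_\ell$ with common~$t$,
together with a second map $e\colon\coprod_aW_a\to\RR^\infty$ such that $(e,p)$ is a fiberwise embedding.
These form a functor on the category of operators of the operad (May--Thomason \cite{MT}), which acts on the original embeddings.
Forgetting~$e$ gives the functor associated to the operad action.
Forgetting the original embeddings gives the pullback of the $\Gamma$-object.
Both forgetful maps satisfy the lifting criterion, by the last paragraph of the proof of Proposition~\ref{PtoS}.
\end{remark}

\section{Locality}
\label{locality}

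Fix a $d$-manifold $N$ and an open cover $\{N_\nu\}$ with nonempty indexing set.
We interpolate between $\bigcup_\nu\sS(N_\nu)$ and $\sS(N)$ by allowing subdivisions in one more direction at a time.

\subsection{Small bordisms}

\begin{definition}
\label{def.small}
Let $(O,p,t)$ be a single straight grid in~$N$.
A \emph{box} is a product $Q$ of $d$ compact intervals, possibly degenerate, such that $p^{-1}(Q)$ is compact.
A value $c$ in the $i$th side of~$Q$ is \emph{admissible} if $p_{\ge i}$ is a submersion at all points of $p^{-1}(Q)$ where $p_i=c$.
\begin{itemize}
\item A box $Q$ is \emph{$0$-small} if $p^{-1}(Q)$ is a finite disjoint union of compact sets, each contained in some~$N_\nu$.
\item For $1\le i\le d$, a box is \emph{$i$-small} if it can be divided into $(i-1)$-small boxes by cutting its $i$th side at finitely many admissible values, possibly none.
\end{itemize}
Let $\sS_i\subset\sS(N)$ consist of the families for which $\prod_k[t^k_0,t^k_{m_k}]$ is $i$-small at every point of~$L$.
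\end{definition}

\begin{remark}
\label{small.open}
Two properties follow by induction on~$i$.
First, $i$-smallness passes to smaller boxes and survives discarding components, because admissibility does.
So we have subpresheaves $\sS_0\subset\cdots\subset\sS_d$.
Second, $i$-smallness is an open condition: the box, the cutting values, and the map~$p$ (in the $C^1$-topology) can all be perturbed.
This follows from the compactness of $p^{-1}(Q)$.
\end{remark}

\begin{proposition}
\label{generic}
The inclusion $\sS_d\subset\sS(N)$ is a levelwise equivalence.
\end{proposition}

\begin{proof}
Call a map $p$ from a $d$-manifold to $\RR^d$ \emph{generic} if for every~$i$, every fiber of $p_{\ge i}$ contains only finitely many critical points of~$p_{\ge i}$.

We claim that for generic~$p$, a box whose sides in the directions $>i$ are points is $i$-small.
For $i=0$, the preimage of the box is a compact fiber of~$p$.
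Its regular points are isolated, so it is countable, hence totally disconnected, and the box is $0$-small.
Let $i\ge1$.
A point of the preimage where $p_{\ge i}$ is not a submersion is of one of two kinds.
Either it is one of finitely many critical points of $p_{\ge i+1}$ (there are none if $i=d$),
or it is a critical point of $p_i$ on the regular part of a fiber of $p_{\ge i+1}$.
By Sard's theorem, admissible values are dense in the $i$th side, unless that side is a point.
By induction each slice $x_i=c$ of the box is $(i-1)$-small, and by Remark~\ref{small.open} so is a thin slab around it.
A sufficiently fine subdivision at admissible values proves the claim.
For $i=d$ it says that every box is $d$-small.

Next, let $O\subset N\times L$ be open, with $\dim L=n$.
We claim that the maps $O\to\RR^d$ that are generic over every point of~$L$ are dense in the Whitney topology.
Fix $i$, put $e=d-i+1$, and consider $r$-tuples of distinct points of~$O$, which form a manifold of dimension $r(d+n)$.
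Require that they lie over the same point of~$L$, have the same value of $p_{\ge i}$, and are all fiberwise critical points of $p_{\ge i}$.
In the space of $r$-fold $1$-jets, this defines a finite union of submanifolds of codimension at least
$$(r-1)n+(r-1)e+r(d-e+1)=r(d+n)+r-n-e.$$
For $r>n+e$ this exceeds $r(d+n)$.
By the multijet transversality theorem (Golubitsky--Guillemin \cite[Theorem~II.4.13]{GG}), a residual set of maps has no such tuples.

Now take a family in $\sS(N)_L$ that lies in $\sS_d$ near a closed set~$A$.
Move $p$ linearly to a sufficiently close map that is generic over every point of~$L$.
By Remarks \ref{perturbation} and~\ref{small.open}, this is a path of straight grids that stays in $\sS_d$ near~$A$.
It ends in $\sS_d$, so the deformation criterion applies.
\end{proof}

\subsection{Codescent}

We now work with stalks at a point $l\in L$.
An element of a stalk of $\sS(N)$ consists of germs at~$l$ of the functions $t^k_j$
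and a labeled germ of~$p$ along the compact core over~$l$.
By openness, the submersion conditions and smallness need only be checked over~$l$.

\begin{proposition}
\label{delta.step}
For $1\le i\le d$, the inclusion $\sS_{i-1}\subset\sS_i$ is a local equivalence.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{stalks} to the $i$th factor~$\Delta$.
Fix the other indices and a stalk, obtaining simplicial sets $X\subset Y$.
The \emph{support} of an $n$-simplex of~$Y$ is obtained by forgetting the germs $t^i_0,\ldots,t^i_n$ and remembering only the interval $[t^i_0(l),t^i_n(l)]$, along with all the other data.
Supports form a poset under restriction to subintervals.

For a support $w$, let $P_w$ be the poset of germs at~$l$ of smooth functions whose value at~$l$ is an admissible value in the interval of~$w$.
Its nerve $\nerve P_w$ is the simplicial subset of~$Y$ on the simplices with support at most~$w$.
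Put $X_w=X\cap\nerve P_w$.
By Remark~\ref{least}, $X\to Y$ is the homotopy colimit of the maps $X_w\to\nerve P_w$.
So it suffices to show that these are Joyal equivalences.

Call a pair $x\le y$ in $P_w$ \emph{short} if the box with $i$th side $[x(l),y(l)]$ is $(i-1)$-small.
A chain is a simplex of $X_w$ if and only if its endpoints form a short pair.
Every pair with $x(l)=y(l)$ is short, since a degenerate side cannot be divided.
In particular, $X_w$ contains all vertices.

We compare the simplicial categories given by the rigidification functor $\mathfrak C$ (Lurie \cite[Section~1.1.5]{HTT}, Dugger--Spivak \cite[Section~4]{DS}).
For $x\le y$, the space $\mathfrak C(\nerve P_w)(x,y)$ is the nerve of the poset of finite chains from $x$ to~$y$, ordered by inclusion, and is contractible.
A flag $T_0\subset\cdots\subset T_n$ of such chains belongs to $\mathfrak C(X_w)(x,y)$
precisely when the segments of $T_n$ between consecutive elements of~$T_0$ are simplices of~$X_w$.
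Hence $\mathfrak C(X_w)(x,y)$ is the nerve of the poset of chains in which every step is short.
We must show that this poset is weakly contractible.

If $x(l)=y(l)$, it has the least element $\{x,y\}$.
Otherwise, consider finitely many of its elements.
The box with $i$th side $[x(l),y(l)]$ is $i$-small, so it can be divided into $(i-1)$-small boxes at admissible interior values.
By Remark~\ref{small.open}, these values can be chosen distinct from the values at~$l$ of all members of the given chains.
The corresponding constant germs, together with $x$ and~$y$, form a chain $S$ with short steps.
For each given chain $T$, the union $T\cup S$ is again a chain with short steps.
The inclusions $T\subset T\cup S\supset S$ contract the given finite subposet.
Thus the poset is nonempty and weakly contractible.
\end{proof}

\begin{proposition}
\label{gamma.step}
The inclusion $\bigcup_\nu\sS(N_\nu)\subset\sS_0$ is a local equivalence.
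\end{proposition}

\begin{proof}
We apply Proposition~\ref{stalks} to the factor~$\Gamma$.
Fix $\mathbf m$ and a stalk.
Both $\Gamma$-sets are coproducts over the germs~$t$, so we also fix~$t$.
By ($\pitchfork$), the core over~$l$ is a compact manifold with corners, so it has finitely many components.
Call an unlabeled germ an \emph{atom} if its core is nonempty, connected, and contained in some~$N_\nu$.
An element of the stalk of $\sS_0$ is a labeled finite set of atoms with disjoint cores.
It belongs to the union if all of these cores lie in a single~$N_\nu$.

Thus each of the two $\Gamma$-sets has the form $\bigcup_{\sigma\in\mathcal K}\Gamma^\sigma$.
Here $\mathcal K$ is a downward closed collection of finite sets of atoms that contains the empty set and all singletons,
and $\Gamma^\sigma$ is the representable $\Gamma$-set $\langle\ell\rangle\mapsto\langle\ell\rangle^\sigma$.
Both contain the $\Gamma$-set $Z$ of elements with at most one atom.
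By Remark~\ref{least}, the inclusion of $Z$ into either of them is the homotopy colimit over $\sigma\in\mathcal K$ of the Segal maps
$$\bigvee_{v\in\sigma}\Gamma^{\{v\}}\to\Gamma^\sigma.$$
Hence both inclusions of~$Z$ are inverted by Segal's localization, and the claim follows from the 2-out-of-3 property.
\end{proof}

\begin{proposition}
\label{codescent}
For a field stack $\F$ on $\Emb_d$ with $\theta=\F(\RR^d)$, the map $\F\otimes\sP\to\F_\theta\otimes\sP$ is a local equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{PtoS} we may replace $\sP$ by~$\sS$.
The functor $-\otimes\sS$ from presheaves to $\Cat$ preserves colimits.
By Proposition~\ref{sheafification}, it suffices to show that it inverts the \v Cech map of every open cover, that is, that
$$\hocolim_{[n]\in\Delta^{\rm op}}\coprod_{\nu_0,\ldots,\nu_n}\sS(N_{\nu_0}\cap\cdots\cap N_{\nu_n})\to\sS(N)$$
is a local equivalence.
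An element of a stalk of $\sS(N)$ belongs to the subobject defined by an open set if and only if its core lies in that set.
So the source is stalkwise equivalent to $\bigcup_\nu\sS(N_\nu)$.
Now apply Propositions \ref{gamma.step}, \ref{delta.step}, and~\ref{generic} to the chain
$$\textstyle\bigcup_\nu\sS(N_\nu)\subset\sS_0\subset\cdots\subset\sS_d\subset\sS(N).$$
There remains the empty cover of $N=\emptyset$.
Here $\sS(\emptyset)$ consists of the tuples~$t$ and is levelwise contractible.
The map from the empty presheaf to the terminal one is the Segal map for $\langle0\rangle$, so it is a local equivalence.
\end{proof}

\section{Proofs of the main theorems}
\label{proofs}

\subsection{Identification of the bordism category}

\begin{theorem}
\label{main}
The functor $\theta\mapsto\Bord_d^\theta$ from $\lgO(d)$-spaces to $\Cat$ preserves colimits,
so that $\Bord_d^\theta\simeq\theta\otimes_{\lgO(d)}\Bord_d^\fr$.
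For every fibered geometric site with isotopies, every functor satisfying Definition~\ref{axioms} is naturally weakly equivalent to
$$\F\mapsto\bigl(U\mapsto\Bord_d^{\theta_\F(U)}\bigr).$$
\end{theorem}

\begin{proof}
By Propositions \ref{codescent} and~\ref{coyoneda}, for field stacks $\F$ on $\Emb_d$ there is a natural equivalence in $\Cat$
\begin{equation}
\label{topological.case}
\F\otimes\sP\simeq\Bord_d^{\F(\RR^d)}.
\end{equation}
The left side preserves colimits in~$\F$, and $\F\mapsto\F(\RR^d)$ is a localization onto $\lgO(d)$-spaces by Proposition~\ref{sheafification}.
Hence $\theta\mapsto\Bord_d^\theta$ preserves colimits.
It is therefore determined by its value $\Bord_d^\fr$ on the $\lgO(d)$-space $\lgO(d)$, with the induced action.

Now take an arbitrary site.
Propositions \ref{embedded}, \ref{zigzag}, and~\ref{PtoS} give a chain of weak equivalences between enriched functors $\GEmb_d\to\GCat$:
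$$\EBord_d^q\to\sG^q\gets(\sH^{0,1})^q\to\sH^q\gets\sS^q\gets\sP^q.$$
Taking the coproduct over $f\colon U\to\flat q$ in Proposition~\ref{coyoneda} gives a levelwise equivalence
$R(q,U)\otimes\sP\to\sP^q(U)$, natural in $q$ and~$U$.
Form the homotopy colimit in~$q$ weighted by~$\F$.
By \eqref{weighted} and the associativity of weighted colimits,
$$\gBord_d^\F\simeq\bigl(U\mapsto(\F\otimes R(-,U))\otimes\sP\bigr)=\bigl(U\mapsto\F_U\otimes\sP\bigr).$$
Applying \eqref{topological.case} to $\F_U$, naturally in~$U$, completes the proof.
\end{proof}

\begin{theorem}
\label{comparison}
Let $\F$ be a field stack on $\Emb_d$ and set $\theta=\F(\RR^d)$.
Then $\gBord_d^\F$, $\PBord^\theta$, and $\SP^\theta$ are naturally equivalent in $\Cat$.
If $\F$ is a sheaf, then $\F\otimes\EBord_d$, $\PBord^\theta$, and $\SP^\theta$ are even connected by levelwise equivalences.
\end{theorem}

\begin{proof}
The first two objects are equivalent by Theorem~\ref{main} and Remark~\ref{smooth.case}.
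The last two are connected by levelwise equivalences by Propositions \ref{SPtoT} and~\ref{TtoCS}.
For $\Emb_d$, every map in the chain from $\EBord_d$ to~$\sP$ is a levelwise equivalence.
If $\F$ is a sheaf, then $\F\simeq\F_\theta$ by Proposition~\ref{sheafification}, and Proposition~\ref{coyoneda} gives the last claim.
\end{proof}

\subsection{Moduli spaces of field theories}

For $C\in\Cat$, let $C^\times$ be the $\infty$-groupoid obtained by discarding all noninvertible morphisms.
The \emph{framed cobordism hypothesis} in dimension~$d$ (Lurie \cite{Lurie}) asserts that evaluation at the point,
$\Map(\Bord_d^\fr,C)\to C^\times$, is an equivalence whenever $C$ has duals.
The \emph{geometric cobordism hypothesis} for a given site asserts that evaluation at points gives an equivalence
$$\Map(\gBord_d^\F,\C)\simeq\Map^{\lgO(d)}(\theta_\F,\C^\times)$$
for all field stacks~$\F$ and all fibrant $\C\in\GCat$ whose values have duals, for a natural action of $\lgO(d)$ on~$\C^\times$.
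For the smooth site this is the formula in Grady--Pavlov \cite[Section~1.1]{GP}, by Remark~\ref{smooth.case}.

\begin{theorem}
\label{field.theories}
For a fibrant $\C\in\GCat$, let $Z_\C$ be the presheaf of $\lgO(d)$-spaces $U\mapsto\Map(\Bord_d^\fr,\C(U))$.
There is a natural equivalence
$$\Map(\gBord_d^\F,\C)\simeq\Map^{\lgO(d)}(\theta_\F,Z_\C).$$
The framed cobordism hypothesis in dimension~$d$ is equivalent to the geometric cobordism hypothesis for all fibered geometric sites with isotopies in dimension~$d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the functor $\theta\mapsto\Bord_d^\theta$ has the right adjoint $C\mapsto\Map(\Bord_d^\fr,C)$.
Applied objectwise, this gives an adjunction between presheaves on $\GCart$.
Since $\C$ is a sheaf, maps into it can be computed in presheaves with values in $\Cat$.
The equivalence now follows from the second part of Theorem~\ref{main}.

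If the framed cobordism hypothesis holds and the values of~$\C$ have duals, then evaluation at the point is an equivalence $Z_\C\to\C^\times$.
Transporting the action of $\lgO(d)$ along it gives the geometric cobordism hypothesis.
Conversely, take the site $\Emb_d$ and the field stack represented by~$\RR^d$.
Then $\theta_\F\simeq\lgO(d)$ and $\gBord_d^\F\simeq\Bord_d^\fr$, so the geometric cobordism hypothesis becomes the framed one.
\end{proof}

\end{document}
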